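\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\la{\langle}
\def\ra{\rangle}
\def\loc{\mathrm{loc}}

\begin{document}

\title[Pointwise convergence of the Feynman--Trotter kernels]{A short proof of the pointwise convergence of the Feynman--Trotter kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Schr\"odinger equation whose Hamiltonian is a real quadratic form plus a potential in the Sj\"ostrand class $M^{\infty,1}$. Nicola and Trapasso proved that, at non-exceptional times, the kernels in the Trotter formula have amplitudes bounded in $M^{\infty,1}$ and converge locally in $\cF L^1$, hence locally uniformly. We give a short proof that uses no pseudodifferential calculus and no Banach algebra of symbols. We cut the potential into band-limited pieces and insert them in the Dyson series. A term of order $k$ then has an amplitude with spectrum in a ball of radius $O(k)$. It is therefore controlled by its operator norm on $L^2$, up to a power of $k$ which the factor $1/k!$ absorbs. The same estimate gives the companion results for more regular potentials, in a wider range of exponents.
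\end{abstract}

\maketitle

\section{Introduction and main results}

In Feynman's formulation of quantum mechanics \cite{feynman}, the amplitude for a particle to pass from one point to another is a limit of integrals over broken paths. This is a statement about integral kernels, while the standard convergence theorems are statements about operators. The present note concerns the passage from operators to kernels for potentials of low regularity.

\subsection{The sequential approach to path integrals}
Let $H_0$ be the Weyl quantization of a real quadratic form $Q$ on $\rdd$, and let $V$ be a bounded complex-valued function on $\rd$. Set
\[
U_0(t)=e^{-itH_0},\qquad U(t)=e^{-it(H_0+V)},\qquad
E_n(t)=\big(e^{-i\frac tnH_0}e^{-i\frac tnV}\big)^n .
\]
We write $e_{n,t}$ and $u_t$ for the distribution kernels of $E_n(t)$ and $U(t)$. When $H_0$ is the free Hamiltonian, $e_{n,t}$ is Feynman's integral over broken paths with $n$ segments. Nelson \cite{nelson} gave a meaning to the limit $n\to\infty$ through Trotter's formula, which says that $E_n(t)\to U(t)$ strongly on $L^2(\rd)$. This says nothing about the values $e_{n,t}(x,y)$.

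Convergence of kernels was obtained by Fujiwara \cite{fujiwara} for smooth potentials and short times, with a different approximation scheme. Potentials that are Fourier transforms of finite measures belong to the theory of It\^o \cite{ito} and of Albeverio and H{\o}egh-Krohn \cite{AHM}. Nicola and Trapasso \cite{NT} proved convergence of the Trotter kernels for a class containing both those potentials and $C_b^\infty(\rd)$, with no smallness condition on the time. See \cite{FNT,NTbook} for later accounts, and \cite{trapasso} for another scheme with rates of convergence.

\subsection{Main results}
Let
\[
\cA_t=\begin{pmatrix}A_t&B_t\\ C_t&D_t\end{pmatrix}\in \mathrm{Sp}(d,\bR)
\]
be the classical flow of $Q$, normalized as in Section \ref{sec met}. When $\det B_t\neq0$, put
\[
\Phi_t(x,y)=\tfrac12\,x\cdot D_tB_t^{-1}x-y\cdot B_t^{-1}x+\tfrac12\,y\cdot B_t^{-1}A_ty .
\]
The function spaces below are defined in Section \ref{sec mod}, and the three statements are numbered as in \cite{NT}. The first two deal with potentials that have some smoothness.

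\begin{theorem}\label{thm s}
Let $V\in M^\infty_s(\rd)$ with $s>d$, and let $\det B_t\ne0$. Then:
\begin{enumerate}
\item $e^{-2\pi i\Phi_t}e_{n,t}$, $n\ge1$, and $e^{-2\pi i\Phi_t}u_t$ form a bounded set in $M^\infty_s(\rdd)$;
\item $e_{n,t}\to u_t$ in $(\cF L^1_r)_\loc(\rdd)$ whenever $0\le r<s-d$.
\end{enumerate}
\end{theorem}

In \cite[Thm.\ 1.1]{NT} this is stated for $s>2d$ and $r<s-2d$.

\begin{corollary}\label{cor smooth}
Let $V\in C^\infty_b(\rd)$ and $\det B_t\ne0$. Then $e^{-2\pi i\Phi_t}e_{n,t}$, $n\ge1$, and $e^{-2\pi i\Phi_t}u_t$ form a bounded set in $C^\infty_b(\rdd)$, and $e_{n,t}\to u_t$ in $C^\infty(\rdd)$.
\end{corollary}

The main theorem of \cite{NT} concerns the Sj\"ostrand class, whose members need not be differentiable.

\begin{theorem}[Nicola--Trapasso]\label{thm main}
Let $V\in M^{\infty,1}(\rd)$ and $\det B_t\ne0$. Then:
\begin{enumerate}
\item $e^{-2\pi i\Phi_t}e_{n,t}$, $n\ge1$, and $e^{-2\pi i\Phi_t}u_t$ form a bounded set in $M^{\infty,1}(\rdd)$;
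\item $e_{n,t}\to u_t$ in $(\cF L^1)_\loc(\rdd)$, and in particular uniformly on compact sets.
\end{enumerate}
\end{theorem}

The proof in \cite{NT} represents $E_n(t)U_0(-t)$ as a Weyl operator. Its symbol is bounded by means of the theorems that $M^{\infty,1}$ and $M^\infty_s$ are Banach algebras for the twisted product \cite{sjostrand,GR}, and is then converted into an amplitude by the methods of \cite{CGNR}. The limit is identified with Trotter's theorem. Finally, Theorem \ref{thm main} is reduced to the case of Theorem \ref{thm s} by splitting $V$ into a smooth part and a small part.

None of these steps is needed here. We write $V$ as a superposition of bounded functions, each with spectrum in a ball of radius $1$, and expand $E_n(t)$ and $U(t)$ in Dyson series. A term with $k$ such factors is a bounded operator on $L^2$, so the short-time Fourier transform of its amplitude is bounded. Frequencies add under composition, so this transform is supported in a ball of radius $O(k)$ in the frequency variable. Integrating over the ball costs $O(k^{2d})$, which is harmless against $1/k!$. The series for $E_n(t)$ and $U(t)$ differ only by a rounding of the time variables, and both assertions of Theorem \ref{thm main} follow at once.

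The ingredients have precedents. Dyson series were applied to Sj\"ostrand potentials in \cite{CGNR,trapasso}, where the terms are estimated with the algebra property. Decompositions into band-limited pieces go back to the origin of modulation spaces \cite{feichtinger}, and were used for the Sj\"ostrand class in \cite{boulkhemair}. Lemma \ref{lem norm} is a variant of an observation on kernels of bounded operators in \cite[Sec.\ 4]{FNT}. The plane wave computation in Lemma \ref{lem support} is the one underlying \cite{ito,AHM}, and the addition of spectra under products is familiar from Arveson's spectral subspaces \cite{arveson}. The contribution of this note is to combine them so that the $L^2$ operator norm replaces the symbol algebra. We know of no earlier proof of Theorem \ref{thm main} that avoids that algebra.

Section \ref{sec prel} lists the standard facts that we use, and Section \ref{sec lem} contains four lemmas. Theorem \ref{thm main} is proved in Section \ref{sec main}. Theorem \ref{thm s} and Corollary \ref{cor smooth} follow in Section \ref{sec weights} by inserting weights in that proof.

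\section{Preliminary results}\label{sec prel}

\subsection{Notation}
We set $\widehat f(\xi)=\cF f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The \emph{spectrum} of $f$ is the support of $\widehat f$. The pairing $\la f,h\ra$ extends the inner product of $L^2$ and is antilinear in $h$. Time-frequency shifts are
\[
\pi(x,\xi)f(y)=e^{2\pi i\xi\cdot y}f(y-x),
\]
and $\pi(z)\pi(z')$ is a unimodular multiple of $\pi(z+z')$. We write $\|T\|$ for the operator norm on $L^2(\rd)$ and identify a bounded function with the operator of multiplication by it. Integrals of operators are taken in the strong sense.

\subsection{Modulation spaces}\label{sec mod}
For a window $g\in\cS(\rd)\setminus\{0\}$ and $f\in\cS'(\rd)$, the short-time Fourier transform is
\[
\cV_gf(x,\xi)=\la f,\pi(x,\xi)g\ra=\cF\big(f\,\overline{g(\cdot-x)}\big)(\xi).
\]
For $r,s\ge0$, the spaces $M^{\infty,1}_r$, $M^\infty_s$ and $\cF L^1_r$ are defined by the norms
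\begin{gather*}
\|f\|_{M^{\infty,1}_r}=\int\sup_x|\cV_gf(x,\xi)|\la\xi\ra^r\,d\xi,\qquad
\|f\|_{M^\infty_s}=\sup_{x,\xi}|\cV_gf(x,\xi)|\la\xi\ra^s,\\
\|f\|_{\cF L^1_r}=\int|\widehat f(\xi)|\la\xi\ra^r\,d\xi .
\end{gather*}
The index $r=0$ is omitted. Different windows give equivalent norms \cite[Prop.\ 11.3.2]{grochenig}. Convergence $f_n\to f$ in $(\cF L^1_r)_\loc$ means that $\|\chi(f_n-f)\|_{\cF L^1_r}\to0$ for all $\chi\in C_c^\infty$. Multiplication by a function in $C_c^\infty$ is bounded on $\cF L^1_r$, by Young's inequality, and $\|f\|_{L^\infty}\le\|f\|_{\cF L^1}$.

\subsection{Metaplectic operators}\label{sec met}
The flow is $\cA_t=\exp(\frac t{2\pi}JQ'')$, where $Q''$ is the Hessian of $Q$ and $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. We need two classical properties of the strongly continuous unitary group $U_0$; see \cite[Ch.\ 4]{folland} or \cite[Chs.\ 7 and 15]{degosson}. First, for all $t\in\bR$ and $z\in\rdd$,
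\begin{equation}\label{cov}
U_0(t)\pi(z)U_0(-t)=c\,\pi(\cA_tz),\qquad |c|=1,
\end{equation}
where $c$ depends on $t$ and $z$. Second, if $\det B_t\ne0$, there is a constant $c_t\neq0$ such that
\begin{equation}\label{free}
U_0(t)f(x)=c_t\int_{\rd}e^{2\pi i\Phi_t(x,y)}f(y)\,dy,\qquad f\in\cS(\rd).
\end{equation}

\emph{From now on $t$ is fixed with $\det B_t\ne0$, and $\Phi=\Phi_t$.} For a bounded operator $W$ and $0\le\tau\le1$ we put
\[
W[\tau]=U_0(-\tau t)\,W\,U_0(\tau t).
\]
Let $\Delta_k=\{1\ge\tau_1\ge\dots\ge\tau_k\ge0\}$, a simplex of volume $1/k!$. For bounded $V$, the Dyson--Phillips series \cite[Thm.\ III.1.10]{EN}, applied to the generator $-itH_0$ and the perturbation $-itV$, reads
\begin{equation}\label{dyson}
U(t)=U_0(t)\sum_{k\ge0}(-it)^k\int_{\Delta_k}V[\tau_1]\cdots V[\tau_k]\,d\tau .
\end{equation}
Terms with $k=0$ involve no integration, and empty products equal $1$.

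\subsection{Operators and kernels}
A bounded operator $T$ on $L^2(\rd)$ has a kernel $K_T\in\cS'(\rdd)$, characterized by $\la Tf,h\ra=\la K_T,h\otimes\bar f\ra$ for $f,h\in\cS(\rd)$. We call
\[
a(T)=e^{-2\pi i\Phi}K_T
\]
the \emph{amplitude} of $T$. Let $(h_\alpha)$ be the orthonormal basis of Hermite functions on $\rd$. Every $F\in\cS(\rdd)$ has an expansion \cite[Thm.\ V.13]{RS}
\begin{equation}\label{hermite}
F=\sum_{\alpha,\beta}c_{\alpha\beta}\,h_\alpha\otimes h_\beta\quad\text{in }\cS(\rdd),\qquad\sum_{\alpha,\beta}|c_{\alpha\beta}|<\infty .
\end{equation}

\section{Technical lemmas}\label{sec lem}

Let $V\in M^{\infty,1}(\rd)$. Fix a window $g\in\cS(\rd)$ with $g(0)=1$ and spectrum in the closed unit ball. On $\rdd$ we use any non-zero window $\Psi\in\cS(\rdd)$ with spectrum in the closed unit ball. Constants $C$ may depend on $d,Q,t,\Psi$, but never on $k$, $n$ or the variables of integration.

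With this choice of $g$, the definition of $M^{\infty,1}$ is already a decomposition of $V$ into band-limited functions.

\begin{lemma}\label{lem pieces}
Let $W_\xi(x)=e^{2\pi ix\cdot\xi}\cV_gV(x,\xi)$ and $w(\xi)=\|W_\xi\|_{L^\infty}$. Then $W_\xi$ has spectrum in the closed ball of centre $\xi$ and radius $1$, and
\[
V=\int_{\rd}W_\xi\,d\xi,\qquad\int_{\rd}w(\xi)\,d\xi=\|V\|_{M^{\infty,1}} .
\]
The family of operators $W_\xi$ is bounded and strongly continuous in $\xi$.
\end{lemma}

\begin{proof}
The function $W_\xi$ is the convolution of $V$ with $u\mapsto e^{2\pi i\xi\cdot u}\overline{g(-u)}$, which has spectrum in the stated ball. The formula for $\int w$ is the definition of the norm. For each $x$, the distribution $V\overline{g(\cdot-x)}$ has the integrable Fourier transform $\cV_gV(x,\cdot)$. So $V$ is continuous near $x$, and Fourier inversion at the point $x$ gives $V(x)=\int W_\xi(x)\,d\xi$. In particular $V$ is bounded. Finally, $W_\xi(x)$ is continuous in $\xi$ and bounded by $\|V\|_{L^\infty}\|g\|_{L^1}$, which gives the last assertion.
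\end{proof}

The next lemma holds for arbitrary bounded operators.

\begin{lemma}\label{lem norm}
For $z,\zeta\in\rdd$, the linear functional $T\mapsto\cV_\Psi a(T)(z,\zeta)$ satisfies
\[
|\cV_\Psi a(T)(z,\zeta)|\le C\|T\|,
\]
with $C$ independent of $z,\zeta$. It is continuous along bounded strongly convergent sequences, and it commutes with integrals and series of operators whose norms have an integrable majorant.
\end{lemma}

\begin{proof}
Since $\Phi$ is a quadratic form, $\Phi(v)=\Phi(v-z)+\nabla\Phi(z)\cdot v-\Phi(z)$. Hence
\[
\cV_\Psi a(T)(z,\zeta)=\la K_T,e^{2\pi i\Phi}\pi(z,\zeta)\Psi\ra
=e^{2\pi i\Phi(z)}\big\la K_T,\pi(z,\zeta+\nabla\Phi(z))F\big\ra,
\]
where $F=e^{2\pi i\Phi}\Psi\in\cS(\rdd)$. Expand $F$ as in \eqref{hermite}. A time-frequency shift maps $h_\alpha\otimes h_\beta$ to a tensor product of two Schwartz functions of $L^2$ norm $1$. Therefore
\[
\cV_\Psi a(T)(z,\zeta)=\sum_{\alpha,\beta}\overline{c_{\alpha\beta}}\,\la Tf_\beta,f'_\alpha\ra,
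\]
with unit vectors $f_\beta,f'_\alpha$ that depend on $z,\zeta$ but not on $T$. The bound follows with $C=\sum|c_{\alpha\beta}|$. The other assertions follow from dominated convergence and Fubini's theorem.
\end{proof}

For $k\ge0$, $\tau\in[0,1]^k$ and $\xi=(\xi_1,\dots,\xi_k)\in(\rd)^k$, define
\[
T_k(\tau,\xi)=U_0(t)\,W_{\xi_1}[\tau_1]\cdots W_{\xi_k}[\tau_k],\qquad
w_k(\xi)=w(\xi_1)\cdots w(\xi_k).
\]
Then $T_k$ is strongly continuous in $(\tau,\xi)$, and $\|T_k(\tau,\xi)\|\le w_k(\xi)$ because $U_0$ is unitary.

\begin{lemma}\label{lem series}
Let $\tau^{(n)}$ be obtained from $\tau$ by replacing each $\tau_j$ with $\lfloor n\tau_j\rfloor/n$. Set $\tau^{(\infty)}=\tau$ and $E_\infty(t)=U(t)$. Then, for $1\le n\le\infty$,
\[
E_n(t)=\sum_{k\ge0}(-it)^k\int_{\Delta_k}\int_{\bR^{kd}}T_k(\tau^{(n)},\xi)\,d\xi\,d\tau .
\]
\end{lemma}

\begin{proof}
For finite $n$, moving the free propagators to the left gives
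\[
E_n(t)=U_0(t)\,e^{-\frac{it}nV[\frac{n-1}n]}\cdots e^{-\frac{it}nV[\frac1n]}\,e^{-\frac{it}nV[0]} .
\]
The part of $\Delta_k$ where exactly $k_j$ coordinates lie in $[\frac jn,\frac{j+1}n)$, for $j=0,\dots,n-1$, has volume $\prod_j n^{-k_j}/k_j!$. Multiplying out the $n$ exponential series thus yields the right-hand side of \eqref{dyson}, with $\tau^{(n)}$ in place of $\tau$ in the integrand. For $n=\infty$ we use \eqref{dyson} itself. Now substitute $V=\int W_\xi\,d\xi$ in each factor.
\end{proof}

It remains to locate the frequencies of $a(T_k(\tau,\xi))$. Define linear maps
\[
L(p,q)=\nabla\Phi(0,p)+(0,q),\qquad \Lambda_\theta\eta=L\cA_{-\theta t}(0,\eta)
\]
for $p,q,\eta\in\rd$ and $0\le\theta\le1$, and put
\[
\ell=\max_{0\le\theta\le1}\|\Lambda_\theta\|,\qquad
\lambda(\tau,\xi)=\sum_{j=1}^k\Lambda_{\tau_j}\xi_j,\qquad R_k=2\ell k+1 .
\]

\begin{lemma}\label{lem support}
For all $z,\zeta\in\rdd$,
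\begin{equation}\label{key}
\big|\cV_\Psi a(T_k(\tau,\xi))(z,\zeta)\big|\le C\,w_k(\xi)\,\mathbf 1_{\{|\zeta-\lambda(\tau,\xi)|\le R_k\}} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem norm}, we only have to show that the left-hand side vanishes when $|\zeta-\lambda(\tau,\xi)|>R_k$. Fix such a $\zeta$.

We first replace the factors $W_{\xi_j}$ by plane waves $P_{\eta_j}=\pi(0,\eta_j)$ with $|\eta_j-\xi_j|\le2$. By \eqref{cov}, the product $P_{\eta_1}[\tau_1]\cdots P_{\eta_k}[\tau_k]$ is a constant multiple of $\pi(p,q)$, where $(p,q)=\sum_j\cA_{-\tau_jt}(0,\eta_j)$. By \eqref{free}, the kernel of $U_0(t)\pi(p,q)$ is
\[
c_t\,e^{2\pi i\Phi(x,y+p)}e^{2\pi iq\cdot(y+p)}
=\mathrm{const}\cdot e^{2\pi i\Phi(x,y)}\,e^{2\pi iL(p,q)\cdot(x,y)} .
\]
So the amplitude of $U_0(t)P_{\eta_1}[\tau_1]\cdots P_{\eta_k}[\tau_k]$ is a plane wave of frequency $L(p,q)=\lambda(\tau,\eta)$. This frequency is within $2\ell k$ of $\lambda(\tau,\xi)$, hence at distance greater than $1$ from $\zeta$. As $\Psi$ has spectrum in the unit ball, the short-time Fourier transform of this amplitude vanishes at $(z,\zeta)$.

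Next take the factors $W^\varepsilon_j(x)=W_{\xi_j}(x)g(\varepsilon x)$, $0<\varepsilon\le1$. They are integrable and have spectrum in $\{|\eta-\xi_j|\le2\}$, so
\[
W_j^\varepsilon=\int_{|\eta-\xi_j|\le2}\widehat{W_j^\varepsilon}(\eta)\,P_\eta\,d\eta
\]
with a bounded density. By Lemma \ref{lem norm}, the vanishing at $(z,\zeta)$ passes to these superpositions. As $\varepsilon\to0$, the operators $W_j^\varepsilon$ stay bounded and converge strongly to $W_{\xi_j}$. By the same lemma, the vanishing passes to the limit $T_k(\tau,\xi)$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

Write $a_n=a(E_n(t))$, so that $a_n=e^{-2\pi i\Phi}e_{n,t}$ for finite $n$ and $a_\infty=e^{-2\pi i\Phi}u_t$. Let $F_k(\tau,\xi;z,\zeta)=\cV_\Psi a(T_k(\tau,\xi))(z,\zeta)$. Lemmas \ref{lem norm} and \ref{lem series} give, for $1\le n\le\infty$,
\begin{equation}\label{expansion}
\cV_\Psi a_n(z,\zeta)=\sum_{k\ge0}(-it)^k\int_{\Delta_k}\int_{\bR^{kd}}F_k(\tau^{(n)},\xi;z,\zeta)\,d\xi\,d\tau .
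\end{equation}

\subsection{Boundedness}
The right-hand side of \eqref{key} does not depend on $z$, and its integral in $\zeta$ is at most $C(k+1)^{2d}w_k(\xi)$. Hence, for all $1\le n\le\infty$,
\begin{equation}\label{bound}
\begin{split}
\|a_n\|_{M^{\infty,1}}&\le C\sum_{k\ge0}|t|^k\int_{\Delta_k}\int_{\bR^{kd}}(k+1)^{2d}w_k(\xi)\,d\xi\,d\tau\\
&=C\sum_{k\ge0}(k+1)^{2d}\,\frac{(|t|\,\|V\|_{M^{\infty,1}})^k}{k!}<\infty .
\end{split}
\end{equation}
This is the first assertion.

\subsection{Convergence}
Set
\[
D_{k,n}(\tau,\xi)=\int_{\rdd}\big|F_k(\tau^{(n)},\xi;0,\zeta)-F_k(\tau,\xi;0,\zeta)\big|\,d\zeta .
\]
Since $\cV_\Psi f(0,\cdot)=\cF(\overline\Psi f)$, formula \eqref{expansion} at $z=0$ gives
\begin{equation}\label{difference}
\|\overline\Psi(a_n-a_\infty)\|_{\cF L^1}\le\sum_{k\ge0}|t|^k\int_{\Delta_k}\int_{\bR^{kd}}D_{k,n}(\tau,\xi)\,d\xi\,d\tau .
\end{equation}
Fix $k,\tau,\xi$ and let $n\to\infty$. Then $T_k(\tau^{(n)},\xi)\to T_k(\tau,\xi)$ strongly, so the integrand of $D_{k,n}$ tends to $0$ pointwise by Lemma \ref{lem norm}. By \eqref{key}, this integrand is bounded uniformly in $n$ and supported in the fixed ball $|\zeta|\le R_k+\ell\sum_j|\xi_j|$. Thus $D_{k,n}(\tau,\xi)\to0$. Moreover $D_{k,n}(\tau,\xi)\le C(k+1)^{2d}w_k(\xi)$, which is the majorant summed in \eqref{bound}. By dominated convergence, \eqref{difference} tends to $0$.

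Given $\chi\in C_c^\infty(\rdd)$, take $\Psi(x,y)=g(\delta x)g(\delta y)$ with $0<\delta\le1/2$ so small that $\Psi$ has no zero on the support of $\chi$. This window has spectrum in the unit ball, and
\[
\chi\,(e_{n,t}-u_t)=\frac{\chi\,e^{2\pi i\Phi}}{\overline\Psi}\cdot\overline\Psi(a_n-a_\infty).
\]
The first factor belongs to $C_c^\infty(\rdd)$. Therefore $\chi(e_{n,t}-u_t)\to0$ in $\cF L^1$, and hence uniformly. \qed

\section{Proof of Theorem \ref{thm s} and Corollary \ref{cor smooth}}\label{sec weights}

Constants may now depend also on $r$ and $s$. For $k=0$, the function in \eqref{key} is supported in $|\zeta|\le1$, so weights in $\zeta$ do no harm. For $k\ge1$, on the set $|\zeta-\lambda(\tau,\xi)|\le R_k$ we have
\begin{equation}\label{weight}
\la\zeta\ra\le C(k+1)\max_j\la\xi_j\ra\le C(k+1)\la\xi_1\ra\cdots\la\xi_k\ra .
\end{equation}

\subsection{Proof of Theorem \ref{thm s}}
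Here $w(\eta)\le\|V\|_{M^\infty_s}\la\eta\ra^{-s}$, so $V\in M^{\infty,1}_r$ for $0\le r<s-d$. Insert the weight $\la\zeta\ra^r$ in all the $\zeta$-integrals of Section \ref{sec main}. By \eqref{weight}, the majorant $(k+1)^{2d}w_k(\xi)$ becomes
\[
(k+1)^{2d+r}\prod_{j=1}^kw(\xi_j)\la\xi_j\ra^r .
\]
Its integral in $\xi$ is $(k+1)^{2d+r}\|V\|_{M^{\infty,1}_r}^k$, so the series still converges. The same argument then shows that the $a_n$ are bounded in $M^{\infty,1}_r(\rdd)$ and that $e_{n,t}\to u_t$ in $(\cF L^1_r)_\loc(\rdd)$. This proves (2).

For (1), note that $L(p,q)=(-(B_t^{-1})^\top p,\;B_t^{-1}A_tp+q)$ is invertible. So each $\Lambda_\theta$ is injective, and by compactness $|\Lambda_\theta\eta|\ge c|\eta|$ for some $c>0$ and all $\theta\in[0,1]$. Fix $k\ge1$, $\tau$ and $\zeta$, and cover the set of $\xi$ with $|\zeta-\lambda(\tau,\xi)|\le R_k$ by $k$ parts, according to an index $j$ for which $|\xi_j|$ is largest. On the $j$-th part, \eqref{weight} gives
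\[
\la\zeta\ra^sw(\xi_j)\le C(k+1)^s\|V\|_{M^\infty_s}.
\]
When the other variables are fixed, $\xi_j$ ranges in a set of diameter at most $2R_k/c$, hence of measure at most $C(k+1)^d$. Integrating \eqref{key} first in $\xi_j$, we obtain
\[
\la\zeta\ra^s\int_{\bR^{kd}}|F_k(\tau,\xi;z,\zeta)|\,d\xi\le Ck(k+1)^{s+d}\,\|V\|_{M^\infty_s}\|V\|_{M^{\infty,1}}^{k-1}.
\]
These bounds are summable against $|t|^k/k!$, and \eqref{expansion} yields (1). \qed

\subsection{Proof of Corollary \ref{cor smooth}}
Integration by parts shows that $V\in M^\infty_s(\rd)$ for all $s$. By the preceding proof, for every $r\ge0$ the $a_n$ are bounded in $M^{\infty,1}_r$ and $e_{n,t}\to u_t$ in $(\cF L^1_r)_\loc$. The $\cF L^1_r$ norm controls the suprema of all derivatives of order at most $r$, which gives convergence in $C^\infty(\rdd)$. Also,
\[
\|a_n\overline{\Psi(\cdot-z)}\|_{\cF L^1_r}\le\|a_n\|_{M^{\infty,1}_r}\qquad\text{for all }z\in\rdd .
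\]
Choosing $\Psi$ with $\Psi(0)\ne0$, we conclude that each derivative of $a_n$ at $z$ is bounded uniformly in $z$ and $n$. \qed

\end{document}
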